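\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}

\title{Finite-Time Blow-Up and Global Strong Solutions for the
Three-Dimensional Compressible Quantum Navier--Stokes Equations
in Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional quantum Navier--Stokes system with pressure
$\rho^\gamma$ in a smooth bounded domain, under a Neumann condition for the
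density and a slip condition for the velocity. Li, L\"u and Zhou proved that
in convex domains all strong solutions without initial vacuum are global when
$1\le\gamma<3$. We show that an upper bound on $\gamma$ is necessary. For
every sufficiently large $\gamma$ and every smooth bounded domain, there are
smooth data with positive density and arbitrarily small energy whose solution
blows up in finite time, with $\rho^{\gamma-1}$ comparable to
$(|x-x_0|^2+T-t)^{-1}$. The singularity is modelled on an exact backward
self-similar solution of the full viscous and capillary system, which we
construct by a two-parameter shooting argument. In convex domains we also
extend global existence to the energy-critical exponent $\gamma=3$. This
follows from a continuation criterion, valid for all $\gamma\ge1$, whose
exponent is sharp for large $\gamma$.
\end{abstract}

\section{Introduction}

When the viscosity and capillarity constants are equal and normalized to one,
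the compressible quantum Navier--Stokes (QNS) system reads
\begin{equation}\label{qns}
\left\{\begin{aligned}
&\rho_t+\Div(\rho u)=0,\\
&(\rho u)_t+\Div(\rho u\otimes u)+\nabla\rho^\gamma
=\Div\bigl(2\rho D(u)+\rho\nabla^2\log\rho\bigr).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho>0$ and the velocity $u$. The tensor $D(u)$
is the symmetric part of $\nabla u$, and $\gamma\ge1$. We pose \eqref{qns} in
a smooth bounded domain $\Omega\subset\R^3$, with
\begin{equation}\label{ic}
(\rho,u)|_{t=0}=(\rho_0,u_0)
\end{equation}
and
\begin{equation}\label{bc}
\partial_n\rho=0,\qquad u\cdot n=0,\qquad \curl u\times n=0
\qquad\text{on }\partial\Omega .
\end{equation}
Here $n$ is the outer unit normal. In terms of the shape operator
$\kappa\xi=(\xi\cdot\nabla)n$, the last condition is the Navier condition
$(D(u)n)_{tan}+\kappa u_{tan}=0$ used in \cite{LLZ}.

The effective velocity (see \cite{BDL,J}) and the effective momentum,
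\[
v=u+\nabla\log\rho,\qquad m=\rho v,
\]
satisfy the same boundary conditions as $u$. In these variables \eqref{qns}
is equivalent to (see for instance \cite[Section 2.1]{HZ})
\begin{equation}\label{rm}
\rho_t-\Delta\rho=-\Div m,\qquad
m_t-\Delta m=-\Div\Bigl(\frac{m\otimes m}{\rho}+\rho^\gamma\mathbb I\Bigr),
\end{equation}
and the second equation can be replaced by
\begin{equation}\label{veq}
\rho(v_t+u\cdot\nabla v)-\Div(\rho\nabla v)+\nabla\rho^\gamma=0 .
\end{equation}
For $\gamma>1$ the system is invariant under
$(\rho,u)\mapsto(\lambda^{2/(\gamma-1)}\rho,\lambda u)(\lambda x,\lambda^2t)$.
This scaling multiplies the energy by $\lambda^{(3-\gamma)/(\gamma-1)}$, so
the problem is energy-critical at $\gamma=3$ and supercritical beyond.

Huang--Meng--Zhang \cite{HMZ} obtained global strong solutions of \eqref{qns}
for large periodic data, for all $\gamma\ge1$ in two dimensions and for
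$\gamma<7/3$ in three. The three-dimensional range became $\gamma<8/3$ on
$\R^3$ in the work of Huang--Gu--Lei \cite{HGL}, and $\gamma<11/4$ on
$\mathbb T^3$ in that of Huang--Meng \cite{HM}. Li--L\"u--Zhou \cite{LLZ}
treated problem \eqref{qns}--\eqref{bc} in domains with $\kappa\ge0$, for all
$\gamma\ge1$ in two dimensions and for $\gamma<3$ in three. In the absence of
a boundary, the endpoint $\gamma=3$ was reached by Gu--Huang--Lei \cite{GHL}
for far-field vacuum, and by Huang--Zhou \cite{HZ} for the system with Poisson
coupling on $\mathbb T^3$ and $\R^3$. We know of no result deciding whether
an upper bound on $\gamma$ is really needed in three dimensions.

In the opposite direction, Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS}
constructed imploding solutions of the compressible Navier--Stokes equations
with constant viscosity. Chen--Liu--Zhu \cite{CLZ} allowed viscosity
proportional to $\rho^\alpha$ with $\alpha$ small, and Gu--Huang \cite{GH}
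included capillarity for certain $\alpha<1/2$ and $\gamma<1+2/\sqrt3$. These
works perturb a smooth Euler implosion in a regime where viscosity is
asymptotically negligible. They do not cover \eqref{qns}, for which $\alpha=1$.

The purpose of this paper is to show that global regularity for
\eqref{qns}--\eqref{bc} fails for all large $\gamma$, and to add the endpoint
$\gamma=3$ to the theorem of \cite{LLZ}.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. We call the data
\emph{admissible} if $\rho_0\in H^3$, $u_0\in H^2$, $\inf\rho_0>0$, and
\eqref{bc} holds. A \emph{strong solution} on $[0,T]$ is a solution with
$\inf\rho>0$ and
\begin{equation}\label{strong}
\left\{\begin{aligned}
&\rho\in C([0,T];H^3)\cap L^2(0,T;H^4),&&
\rho_t\in C([0,T];H^1)\cap L^2(0,T;H^2),\\
&u\in C([0,T];H^2)\cap L^2(0,T;H^3),&&
u_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\end{aligned}\right.
\end{equation}
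Admissible data generate a unique strong solution on a maximal interval
$[0,T^*)$; see Lemma~\ref{local}. Our main result is the following.

\begin{theorem}\label{blowup}
There is an absolute constant $\gamma_0>3$ with the following property. Let
$\gamma\ge\gamma_0$, let $\Omega\subset\R^3$ be any smooth bounded domain,
and let $x_0\in\Omega$ and $\varepsilon>0$. Then there are admissible data
$(\rho_0,u_0)\in C^\infty(\overline\Omega)$, equal to $(1,0)$ outside a
compact subset of $\Omega\cap B_\varepsilon(x_0)$, such that
\begin{equation}\label{small}
\int_\Omega\Bigl(\frac12\rho_0|u_0|^2+2|\nabla\sqrt{\rho_0}|^2
+\frac{\rho_0^\gamma-1-\gamma(\rho_0-1)}{\gamma-1}\Bigr)dx\le\varepsilon
\end{equation}
and $T^*\le\varepsilon$. For some $C\ge1$ and all $x\in\Omega$, $0\le t<T^*$,
\begin{equation}\label{rate}
\frac{C^{-1}}{|x-x_0|^2+T^*-t}\le\rho(x,t)^{\gamma-1}
\le\frac{C}{|x-x_0|^2+T^*-t},
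\qquad C^{-1}\le\sqrt{T^*-t}\,\|u(t)\|_\infty\le C .
\end{equation}
\end{theorem}

The second result goes in the positive direction.

\begin{theorem}\label{global}
Let $\Omega\subset\R^3$ be a smooth bounded domain with $\kappa\ge0$, and let
the data be admissible.
\begin{enumerate}
\item[(i)] For every $\gamma\ge1$, if $T^*<\infty$ then
$\int_0^{T^*}\|\rho(t)\|_\infty^{\gamma-1}dt=\infty$.
\item[(ii)] If $1\le\gamma\le3$, then $T^*=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem~\ref{blowup}, the unrestricted two-dimensional range
$\gamma\in[1,\infty)$ of \cite{LLZ} is false in three dimensions, even in a
ball and even for small energy. The same proof, with the periodic heat kernel
in Lemma~\ref{heat}, gives blow-up on $\mathbb T^3$.
\end{remark}

\begin{remark}
The solutions in \eqref{rate} stay uniformly away from vacuum and satisfy
$\rho\in L^q(0,T^*;L^\infty)$ for every $q<\gamma-1$. So for
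$\gamma\ge\gamma_0$ the exponent in Theorem~\ref{global}(i) cannot be lowered.
\end{remark}

\begin{remark}
We do not compute $\gamma_0$, and the value given by the proof is very large.
The range $3<\gamma<\gamma_0$ remains open. So does the question whether
$\kappa\ge0$ is needed in Theorem~\ref{global}.
\end{remark}

Let us describe the proofs. The main step is to construct a radial solution
that is invariant under the scaling of \eqref{qns}. For such a solution
viscosity, capillarity, inertia and pressure all scale alike.

The following picture guides the construction but is not used in the proofs.
For large $\gamma$ the rescaled fluid is almost pressureless where its density
is below $1$, and almost incompressible where its density is close to $1$. We
look for a core of density $1-\beta$ surrounded by compacted fluid that falls
inwards, in the spirit of the collapsing cavities of Rayleigh \cite{R} and
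Hunter \cite{Hu}. Up to logarithms, the outer pressure at rescaled radius $y$
is $\beta/y$ minus an inertial correction of size $\beta^2$, and
compressibility is felt at $y\sim(\gamma\beta)^{1/3}$. These effects balance
when $\beta\sim\gamma^{-1/4}$. We therefore shoot from the origin with
$\gamma^{-2/3}\le\beta\le\gamma^{-1/5}$, and find a global decaying profile by
a topological argument of Wa\.zewski type.

Next we place this solution in $\Omega$. We cut it off and correct the data in
finitely many unstable directions. This idea is familiar from \cite{CRS,MRRS}.
Here it needs only a compactness property of the linearized flow, and no
knowledge of the eigenvalues.

Theorem~\ref{global} is closer to earlier work. The boundary identities and
the $L^2(0,T;L^\infty)$ bound for $\rho$ come from \cite{LLZ}. The coupling of
a velocity moment with a density moment, which handles $\gamma=3$, appears in
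\cite{HZ}. The $\sqrt q$ growth of the velocity moments comes from \cite{HMZ};
we convert it into a lower bound for $\rho$ by a linear Gronwall inequality
instead of a Moser iteration.

Section 2 contains the linear tools and the local theory. The profile is
constructed in Section 3, and the linearized problem is solved in Section 4.
Section 5 gives the density bounds in convex domains. Both theorems are proved
in Section 6.

\section{Preliminaries}

If $f\cdot n=0$ and $\curl f\times n=0$ on $\partial\Omega$, then for every
tangent vector $g$,
\begin{equation}\label{bid}
(n\cdot\nabla f)\cdot g=(g\cdot\nabla f)\cdot n=-\kappa f\cdot g .
\end{equation}
The first equality is the curl condition. The second follows by
differentiating $f\cdot n=0$ along $g$.

In $\Omega$, the symbol $e^{t\Delta}$ denotes the Neumann heat semigroup on
scalars, which preserves positivity. On vector fields it denotes the heat
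semigroup with the conditions $f\cdot n=0$, $\curl f\times n=0$. Both problems
are self-adjoint and satisfy the complementing condition, so the parabolic
$L^p$ and Schauder estimates of \cite{S} apply. By \cite{I}, on bounded time
intervals the spatial derivatives of order $j\le1$ of their kernels are bounded
by $Ct^{-(3+j)/2}e^{-|x-x'|^2/(Ct)}$. H\"older's inequality and an integration
by parts give the following.

\begin{lemma}\label{heat}
For $0<t\le T_0$, $1\le p\le\infty$ and $j=0,1$,
\[
\|\nabla^je^{t\Delta}f\|_\infty\le Ct^{-\frac j2-\frac3{2p}}\|f\|_p,\qquad
\|e^{t\Delta}\Div F\|_\infty\le Ct^{-\frac12-\frac3{2p}}\|F\|_p ,
\]
with $C=C(\Omega,T_0)$. In the second estimate $F$ is either a vector field
with $F\cdot n=0$, or a matrix field with $Fn$ parallel to $n$, on
$\partial\Omega$.
\end{lemma}

The next lemma is the local theory of \cite[Lemma 3.1]{LLZ} together with a
continuation principle. We need it for all $\gamma$ and all domains.

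\begin{lemma}\label{local}
Let $\gamma\ge1$, let $\Omega$ be smooth and bounded, and let the data be
admissible. There is a strong solution on a maximal interval $[0,T^*)$, and it
is smooth for $t>0$. It is unique among solutions with
$(\rho,m)\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$ and $\rho,\rho^{-1},m$ bounded. If
$T^*<\infty$, then $\|(\rho,\rho^{-1},m)(t)\|_\infty$ is unbounded as
$t\to T^*$.
\end{lemma}

\begin{proof}
Put $Y=(\rho,m)$. The right side of \eqref{rm} is linear in $\nabla Y$, with
coefficients that are smooth for $\rho>0$. By Lemma~\ref{heat} with $p=\infty$,
Duhamel's formula is a contraction near $e^{t\Delta}Y_0$ in the norm
$\sup_t(\|Y\|_\infty+\sqrt t\,\|\nabla Y\|_\infty)$, on an interval whose
length depends only on $\|(\rho_0,\rho_0^{-1},m_0)\|_\infty$. This gives a
solution and the continuation principle. Smoothness for $t>0$ follows from
parabolic regularity.

By \eqref{bid} and the trace inequality, the difference $Z$ of two solutions
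obeys
\[
\frac d{dt}\|Z\|_2^2+\|\nabla Z\|_2^2\le C\|Z\|_2^2 ,
\]
which proves uniqueness. The time-independent function $Y_0$ solves \eqref{rm}
up to an error in $L^2$, so the same computation gives
$\|Y(h)-Y_0\|_2\le Ch$. Taking $Z=Y(\cdot+h)-Y$, we get
$Y_t\in L^\infty L^2\cap L^2H^1$. Elliptic regularity and interpolation then
give $Y\in CH^2\cap L^2H^3$. Finally, $\rho_t$ solves a Neumann heat equation
with source $-\Div m_t\in L^2L^2$ and initial value in $H^1$. Hence
$\rho_t\in CH^1\cap L^2H^2$ and $\rho\in CH^3\cap L^2H^4$. Since
$u=(m-\nabla\rho)/\rho$, \eqref{strong} follows.
\end{proof}

We shall also use three classical facts.

\begin{lemma}\label{facts}
\begin{enumerate}
\item[(i)] (Poincar\'e--Miranda \cite{Mi}.) Let $f_1,f_2$ be continuous on a
closed rectangle. Suppose that $f_1<0$ on the left side, $f_1>0$ on the right
side, $f_2<0$ on the bottom and $f_2>0$ on the top. Then $f_1$ and $f_2$ have
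a common zero.
\item[(ii)] (\cite[Section IV.1]{EN}.) Let $S$ be a bounded operator on a
Banach space. Suppose that each $S^j$ is the sum of a compact operator and an
operator of norm at most $Cr^j$. Then the spectrum of $S$ in $|\lambda|>r$
consists of isolated eigenvalues of finite algebraic multiplicity.
\item[(iii)] (\cite[Lemma 7.1.1]{He}.) Let $f\ge0$ be continuous on $[0,T)$,
$T<\infty$, with $f(t)\le C+C\int_0^t(t-s)^{-7/8}f(s)\,ds$. Then $f$ is
bounded.
\end{enumerate}
\end{lemma}

\section{Self-similar profile ($\gamma$ large)}

In this section $\gamma$ is sufficiently large, $c$ and $C$ are positive
absolute constants, and $o(1)$ refers to $\gamma\to\infty$, uniformly in all
other parameters. Set
\[
a=\frac1{\gamma-1},\qquad \La=\log\gamma .
\]
With $\tau=T-t$ and $y=|x|/\sqrt\tau$, we seek a solution of \eqref{rm} in
$\R^3$ of the form
\begin{equation}\label{ansatz}
\rho_*=\tau^{-a}R(y),\qquad m_*=-\tau^{-a-\frac12}M(y)\frac x{|x|}.
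\end{equation}
Write
\[
P=R^\gamma,\qquad V=\frac MR,\qquad E=M'+\frac2yM .
\]
The mass equation becomes
\begin{equation}\label{mass}
R''+\frac2yR'=\frac y2R'+aR-E .
\end{equation}
The momentum equation becomes $E'=(\frac y2M)'+aM-(MV)'-\frac2yMV-P'$. We
prescribe
\[
R(0)=1-\beta,\qquad R'(0)=M(0)=0,\qquad E(0)=k,
\]
and integrate it once:
\begin{equation}\label{bern}
E+P+MV=k+P(0)+\frac y2M+\int_0^y\Bigl(aM-\frac{2MV}z\Bigr)dz .
\end{equation}

\begin{proposition}\label{profile}
There is $\gamma_0>3$ such that for each $\gamma\ge\gamma_0$ and suitable
$(\beta,k)$, the solution of \eqref{mass}--\eqref{bern} exists on $[0,\infty)$
and satisfies
\[
C_\gamma^{-1}\le(1+y)^{2a}R\le C_\gamma,\qquad
\frac{|R'|}R\le\frac{C_\gamma}{1+y},\qquad
|V'|+\frac{|V|}y\le\frac{C_\gamma}{(1+y)^2}.
\]
The pair \eqref{ansatz} is a smooth solution of \eqref{rm} in
$\R^3\times[0,T)$.
\end{proposition}

The parameters will range over the rectangle
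\[
\mathcal R=\{(\beta,k):\ \gamma^{-2/3}\le\beta\le\gamma^{-1/5},\
e^{-\gamma}\le k\le2a\}.
\]
On $\mathcal R$ we have $a\La^j=o(\beta)$ and $\beta\La^j=o(1)$ for each fixed
$j$, and $k+P(0)\le3a$.

Integrating \eqref{mass} and the definition of $E$ gives
\begin{equation}\label{int}
y^2e^{-y^2/4}R'=\int_0^yz^2e^{-z^2/4}(aR-E)\,dz,\qquad
y^2M=\int_0^yz^2E\,dz,
\end{equation}
and also
\begin{equation}\label{J}
J:=y^2(M+R')=\int_0^yz^2\Bigl(aR+\frac z2R'\Bigr)dz
=\int_0^yz^2\Bigl(aR(z)+\frac32\bigl(R(y)-R(z)\bigr)\Bigr)dz .
\end{equation}
Eliminating $M'$ from the momentum equation gives
\begin{equation}\label{Eprime}
E'=\Bigl(\frac y2-2V\Bigr)E-\theta M-P',\qquad
\theta:=\frac12-a-\frac{2V}y-\frac{VR'}R .
\end{equation}
On a short interval, \eqref{bern} and \eqref{int} define a contraction for the
continuous pair $(R',E)$. For $y>0$ the system is a regular ODE as long as
$R>0$. So the solution is unique and depends continuously on $(\beta,k)$.

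Define
\[
\Sigma=yR'+a\Bigl(2+\frac6{y^2}\Bigr)R .
\]
Let $y_*\in(0,\infty]$ be the largest number such that the solution exists on
$(0,y_*)$ with $R>0$, $E>0$ and $\Sigma>0$. It is a lower semicontinuous
function of $(\beta,k)$. On $(0,y_*)$,
\begin{equation}\label{mono}
y^2M\ \text{ and }\ y^{2a}e^{-3a/y^2}R\ \text{ are positive and increasing},
\end{equation}
and $R'\ge-8aR/y$ when $y\ge1$.

Suppose that $y_*<\infty$. As $y\to y_*$, \eqref{int} and Gronwall's
inequality bound $R$ and $R'$ from above. The inequality $\Sigma>0$ keeps $R$
away from zero and bounds $R'$ from below. Then \eqref{J} bounds $M$, and
\eqref{bern} bounds $E$. Hence the solution continues past $y_*$, and $E$ or
$\Sigma$ vanishes at $y_*$.

We first describe the solution near the origin.

\begin{lemma}\label{origin}
For $(\beta,k)\in\mathcal R$ the solution exists on $[0,4]$, and
$|R'|+|M|\le Cay$ there. Moreover:
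\begin{enumerate}
\item[(i)] If $k\ge a/2$, then $E>0$ on $[0,4]$. If $k\le a/2$, then
$R'\ge ay/10$ on $[0,1]$. In both cases $M\le Cky$ on $[0,1]$.
\item[(ii)] If $k=2a$, then $\Sigma(4)<0$. If $k=e^{-\gamma}$, then $E(1)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=1-\beta+a\hat R$, $M=a\hat M$, $E=a\hat E$. As long as
$(\hat E,\hat M/y,\hat R'/y)$ stays bounded on $[0,4]$, we have
$P\le e^{-\gamma^{1/4}}$. So the equations differ by $o(1)$ from the linear
system
\[
\hat E=\frac ka+\frac y2\hat M,\qquad \hat M'+\frac2y\hat M=\hat E,\qquad
\hat R''+\Bigl(\frac2y-\frac y2\Bigr)\hat R'=1-\hat E .
\]
By \eqref{int}, Gronwall's inequality and a continuity argument, the solution
exists on $[0,4]$, and $(\hat E,\hat M/y,\hat R'/y)$ is within $o(1)$ of its
value for the linear system. For that system $\hat M=(k/a)g$, where
\[
g=y^{-2}e^{y^2/4}\int_0^yz^2e^{-z^2/4}dz,\qquad
\frac y3\le g\le\frac y3e^{y^2/4}.
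\]
Hence the linear solution has $\hat E\ge k/a$. If $k\le a/2$ and $y\le1$, it
has $\hat E\le0.61$ and $\hat R'\ge0.39g\ge0.13y$. If $k=2a$, it has
$\hat R'\le-y/3$, so that $\Sigma(4)/a\le-16/3+19/8+o(1)<0$.

Only the bound $M\le Cky$ for $k\le a/2$ and the last assertion remain. If
$k\le a/2$, then $P\ge P(0)$ on $[0,1]$. So \eqref{bern} and
$M\le\frac y3\max_{[0,1]}E$ give
\[
E\le k+\Bigl(\frac16+a\Bigr)\max_{[0,1]}E-\bigl(P-P(0)\bigr)
\qquad\text{on }[0,1].
\]
Thus $E\le2k$ and $M\le ky$ there, and $E(1)\le2k-(P(1)-P(0))$. Finally,
$P(1)-P(0)\ge\gamma(1-\beta)^{\gamma-1}a/20\ge e^{-\gamma/2}$, which exceeds
$2k$ when $k=e^{-\gamma}$.
\end{proof}

The following bounds hold for all parameters.

\begin{lemma}\label{apriori}
For $1\le y\le\min(y_*,\gamma)$,
\begin{gather}
1-2\beta\le R\le1+Ca\La,\qquad M+|R'|\le C\beta y,\label{rough}\\
E+P\ge\Bigl(\frac12-C\beta y\Bigr)yM .\label{lower}
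\end{gather}
\end{lemma}

\begin{proof}
First, $R(y)\ge R(1)y^{-8a}\ge1-2\beta$. Suppose that
$R(y)=\max_{[0,y]}R\ge1$. Then \eqref{J} and Lemma~\ref{origin} give
$M(z)\le CzR(y)$ for $z\le y$, and \eqref{bern} gives $P(y)\le Cy^2R(y)$. Thus
$R(y)\le(C\gamma^2)^a\le1+Ca\La$. This proves the bounds for $R$, and \eqref{J}
now yields $M\le C\beta y$.

By the mean value theorem there is $z\in[y-1/y,y]$ with
$R'(z)\le y\osc_{[y-1,y]}R$. Using \eqref{int} between $z$ and $y$, together
with $E\ge0$ and $R'\ge-Ca$, we obtain
\begin{equation}\label{osc}
|R'(y)|\le Cy\osc_{[y-1,y]}R+Ca .
\end{equation}
This completes \eqref{rough}.

By Lemma~\ref{origin}(i), $\int_0^12MVz^{-1}dz\le Ck^2\le k$. Since
$V\le C\beta z$ and $z^2M$ increases,
\[
MV(y)+\int_1^y\frac{2MV}z\,dz\le C\beta yM(y)+C\beta\int_1^yM\,dz
\le C\beta y^2M(y).
\]
Inserting these bounds in \eqref{bern} proves \eqref{lower}.
\end{proof}

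Next we show that the rarefied core ends before $y=\La/4$.

\begin{lemma}\label{front}
Suppose that $y_*>\La$. There is $Q\in[\beta/3,C\beta\La^3]$ such that
\begin{equation}\label{MQ}
M=\frac Q{y^2}+O(a\La y)\qquad\text{for }\La/2\le y\le\min(y_*,\gamma).
\end{equation}
Moreover, $R'<0$ at some point of $[\La/2,\La]$.
\end{lemma}

\begin{proof}
Assume for a contradiction that $P\le\gamma^{-3}$ on $[1,\La/4]$. By
\eqref{lower}, $M'\ge yM/3-\gamma^{-3}$ on $[\La/8,\La/4]$. If
$M(\La/8)\ge\gamma^{-2}$, then $M'\ge yM/4$ on this interval. This gives
$M(\La/4)\ge\gamma^{-2}e^{c\La^2}$, contrary to \eqref{rough}. If instead
$M(\La/8)<\gamma^{-2}$, then $\int_0^{\La/8}z^2E\,dz\le\La^2\gamma^{-2}$. The
first integral in \eqref{int} is then at least $ca$ at $y=\La/8$. This gives
$R'(\La/8)\ge ca\La^{-2}e^{\La^2/256}$, again contrary to \eqref{rough}.

So $P>\gamma^{-3}$, and hence $R\ge1-3a\La$, at some point of $[1,\La/4]$. By
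$R'\ge-8aR/y$ and \eqref{rough}, it follows that $|R-1|\le Ca\La$ on
$[\La/4,\min(y_*,\gamma)]$. For $y$ as in \eqref{MQ}, we then get
$|R'|\le Ca\La y$ from \eqref{osc}, and from \eqref{J}
\[
J=Q+O(a\La y^3),\qquad Q:=\frac32\int_0^{\La/4}z^2(1-R)\,dz .
\]
This proves \eqref{MQ}. The bounds on $Q$ follow from
$-Ca\La\le1-R\le2\beta$ on $[0,\La/4]$ and $1-R\ge\beta-Ca$ on $[0,1]$.

On $[\La/2,\La]$, \eqref{bern}, \eqref{rough} and \eqref{MQ} give
\[
E+P=\frac Q{2y}+O(a\La^3+\beta^2\La^2)=\frac Q{2y}+o(Q/\La).
\]
Since $y^2E=(y^2M)'$, \eqref{MQ} also gives
$\int_{\La/2}^\La E\,dy\le Ca\La^2=o(Q/\La)$. Thus the means of $P$ over
$[\La/2,\La/2+1]$ and over $[\La-1,\La]$ are $(1+o(1))Q/\La$ and
$(\frac12+o(1))Q/\La$ respectively. So $P$ decreases somewhere.
\end{proof}

The shooting argument rests on the transversality of exits.

\begin{lemma}\label{trans}
Suppose that $y_*<\infty$.
\begin{enumerate}
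\item[(i)] If $\Sigma(y_*)=0$, then $\Sigma'(y_*)<0$.
\item[(ii)] Let $E(y_*)=0$. Assume either that $y_*\le\La$, or that $R'\le0$
and $V\le\gamma^{-1/6}y$ at $y=y_*$. Then $E'(y_*)<0$. If in addition
$\Sigma(y_*)=0$, then $y_*\ge c/\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
All quantities are evaluated at $y=y_*$. If $\Sigma=0$, then \eqref{mass} gives
\[
\Sigma'=-yE-\frac{aR}y\Bigl(1+\frac6{y^2}+a\Bigl(2+\frac6{y^2}\Bigr)^2\Bigr)<0 .
\]

Under either assumption in (ii) we have $V\le\gamma^{-1/6}y$ and
$\theta=\frac12+o(1)$. When $y_*\le\La$ this follows from
Lemmas~\ref{origin} and~\ref{apriori}. By \eqref{Eprime}, $E'=-\theta M-P'$,
which is negative if $R'\ge0$.

Now let $R'<0$. Then $y>1$ by Lemma~\ref{origin}(i). Put
\[
\sigma=\frac{yR'}{aR}\in\Bigl[-2-\frac6{y^2},0\Bigr),\qquad
B=\sigma^2+y^2\Bigl(1+\frac\sigma2\Bigr).
\]
If $\sigma\le-2$, then $B\ge4-3=1$. Otherwise $B\ge\sigma^2+1+\sigma/2$. So
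$B\ge15/16$ in both cases.

Since $E>0$ to the left of $y_*$, we have $E'\le0$. Suppose that $E'=0$. Then
$P'=-\theta M$ and $M'=-2M/y$, and by \eqref{mass},
\[
\frac{P''}{P'}=\frac{R'}{aR}+\frac{R''}{R'}
=\frac\sigma y+\frac y2-\frac2y+\frac y\sigma .
\]
Differentiating \eqref{Eprime}, we find
\[
E''=-\theta'M-\theta M'-P''=M\Bigl(\frac{\theta B}{y\sigma}-\theta'\Bigr).
\]
Here $V'=-(2+a\sigma)V/y$ and
$(R'/R)'=a(1+\sigma/2)+O(a/y^2)=O(aB/y^2)$. Therefore
$|\theta'|\le CVB/y^2=o(1)B/y$. Since $-8\le\sigma<0$, we get $E''<0$. This is
impossible, because $E=E'=0$ and $E>0$ to the left. Hence $E'<0$.

If also $\Sigma=0$, then $\sigma\le-2$ and $-P'\ge2P/y$. So $E'<0$ implies
$P<\theta yM/2\le yM/3$. By \eqref{lower}, either $y\ge c/\beta$ or
$y>\gamma\ge1/\beta$.
\end{proof}

Define two subsets of $\mathcal R$ by
\[
\mathcal A=\{y_*<\infty,\ E(y_*)=0>E'(y_*),\ \Sigma(y_*)>0\},\qquad
\mathcal B=\{y_*<\infty,\ E(y_*)>0\}.
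\]
They are disjoint. They are open in $\mathcal R$ by continuous dependence and
Lemma~\ref{trans}(i). By Lemmas~\ref{origin} and~\ref{trans},
\begin{equation}\label{sides}
\{k=e^{-\gamma}\}\subset\mathcal A,\qquad \{k=2a\}\subset\mathcal B .
\end{equation}
From now on we study the compact set
$\mathcal Z=\mathcal R\setminus(\mathcal A\cup\mathcal B)$. On $\mathcal Z$ we
have $E(y_*)=0$ whenever $y_*<\infty$.

\begin{lemma}\label{decr}
Let $(\beta,k)\in\mathcal Z$ and $y_\beta=(\beta/a)^{1/3}/\La$. Then
$y_*>\La$, and $R'<0$ on $[\La,\min(y_*,y_\beta)]$.
\end{lemma}

\begin{proof}
If $y_*\le\La$, then Lemma~\ref{trans}(ii) gives $E'(y_*)<0$, and also
$\Sigma(y_*)>0$ because $c/\beta>\La$. The parameter would then lie in
$\mathcal A$. So $y_*>\La$.

Note that $\La<y_\beta<\gamma/2$. By \eqref{MQ}, $M\ge c\La^3ay$ on
$[\La/2,\min(y_*,2y_\beta)]$. By Lemma~\ref{front}, $R'(y_0)<0$ for some
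$y_0\in[\La/2,\La]$. Suppose that $R'$ has a first zero $y_1$ in
$(y_0,\min(y_*,y_\beta)]$. Then $R''(y_1)\ge0$, that is, $E\le aR$ at $y_1$.

Let $I=[y_1,\min(y_*,y_1+1/y_1)]$. On $I$ we have $|R'|\le Ca$ by \eqref{int}
and $\Sigma\ge0$, so $\theta\ge1/3$. At points of $I$ where $R'\ge0$ and
$E\le aR$, \eqref{Eprime} gives
\[
(E-aR)'\le E'\le\frac y2aR-\frac M3\le-c\La^3ay_1 .
\]
On the other hand, $y^2e^{-y^2/4}R'$ is nondecreasing while $E\le aR$. So both
$R'\ge0$ and $E\le aR$ persist on $I$. Since $E(y_1)\le2a$, the function $E$
cannot stay positive up to $y_1+1/y_1$. Thus $y_*\in I$, with $\Sigma(y_*)>0$
and $E(y_*)=0>E'(y_*)$. The parameter lies in $\mathcal A$, a contradiction.
\end{proof}

The profile will be a limit of solutions with parameters in
\[
\mathcal K=\{(\beta,k)\in\mathcal Z:\ y_*<\infty,\ R'\le0\text{ on }[\La,y_*]\}.
\]

\begin{lemma}\label{K}
The set $\mathcal K$ is relatively open in $\mathcal Z$. For parameters in
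$\mathcal K$ we have $y_*\ge c/\beta$, and for $\La\le z\le y\le y_*$,
\begin{gather}
0\le yE(y)\le M(y)\le C\beta\La^2y^{-1-2a},\label{decayM}\\
\frac12\le y^{2a}R(y)\le z^{2a}R(z)\bigl(1+a+C\beta\La^2z^{-2}\bigr).
\label{decayR}
\end{gather}
\end{lemma}

\begin{proof}
Let $H=yE-(1-2a)M=yM'+(1+2a)M$. Then \eqref{Eprime} becomes
\begin{equation}\label{EH}
E'=\Bigl(\frac12-\frac{2V}y\Bigr)H+\Bigl(4a+\frac{yR'}R\Bigr)\frac{MV}y-P',
\end{equation}
and $H'=yE'+2aE+(2-4a)M/y$. On $[\La,y_*]$ we have $-3a\le yR'/R\le0$, so the
last two terms of \eqref{EH} are nonnegative. At a zero of $H+M/y^2$ we have
$H<0$, hence $E'\ge H/2=-M/(2y^2)$ and
\[
\Bigl(H+\frac M{y^2}\Bigr)'\ge-\frac M{2y}+(2-4a)\frac My-\frac{4M}{y^3}>0 .
\]
But $H+M/y^2<0$ at $y_*$, where $E=0$. Therefore
\begin{equation}\label{Hneg}
H<-M/y^2\qquad\text{on }[\La,y_*].
\end{equation}
In particular $yE\le M$, and $y^{1+2a}M$ decreases. With
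$M(\La)\le C\beta\La$, this proves \eqref{decayM}.

The lower bound in \eqref{decayR} follows from \eqref{mono}. By \eqref{J},
\[
(y^{2a}R)'=2y^{2a-3}J',\qquad -3ayR\le J\le y^2M\le C\beta\La^2y^{1-2a}.
\]
Integrating by parts from $z$ to $y$ gives
\[
y^{2a}R(y)-z^{2a}R(z)\le C\beta\La^2z^{-2}+6az^{2a-2}R(z),
\]
which implies the upper bound in \eqref{decayR}.

We now know that $V\le C\beta\La^2/y\le\gamma^{-1/6}/y$ on $[\La,y_*]$. So
Lemma~\ref{trans}(ii) gives $E'(y_*)<0$. As the parameter is not in
$\mathcal A$, we have $\Sigma(y_*)=0$, and hence $y_*\ge c/\beta$.

Next, $R'<0$ on $[\La,y_*]$. This holds at $\La$ by Lemma~\ref{decr}, and at
$y_*$ because $\Sigma(y_*)=0$. An interior zero would be a local maximum of
$R'$, so there $R''=0$ and, by \eqref{mass}, $E'=-R'''\ge0$. But \eqref{EH} and
\eqref{Hneg} give $E'\le-M/(4y^2)+4aMV/y<0$ at such a point.

By Lemma~\ref{trans}(i), we can therefore choose $y_1>y_*$ with $R'<0$ on
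$[\La,y_1]$ and $\Sigma(y_1)<0$. Both properties persist for nearby parameters,
so $\mathcal K$ is open in $\mathcal Z$.
\end{proof}

The two vertical sides of $\mathcal R$ behave in opposite ways.

\begin{lemma}\label{ends}
Every point of $\mathcal Z$ with $\beta=\gamma^{-1/5}$ belongs to $\mathcal K$.
No point with $\beta=\gamma^{-2/3}$ does.
\end{lemma}

\begin{proof}
Let $\beta=\gamma^{-1/5}$, and suppose that $y_*\ge y:=\gamma^{1/4}$. By
\eqref{MQ}, $M\ge\beta/(4\La^2)$ on $[\La/2,\La]$. The left side of
\eqref{bern} is positive at $y$, so \eqref{rough} and \eqref{MQ} give
\[
c\beta^2\La^{-4}\le\int_0^y\frac{2MV}z\,dz
\le3a+\frac y2M(y)+a\int_0^yM\,dz
\le C\Bigl(\frac{\beta\La^3}y+a\La y^2\Bigr)\le C\La^3\gamma^{-9/20}.
\]
This is false for large $\gamma$, since $\beta^2=\gamma^{-2/5}$. Thus
$y_*<\gamma^{1/4}<y_\beta$, and Lemma~\ref{decr} places the point in
$\mathcal K$.

Now suppose that a point with $\beta=\gamma^{-2/3}$ lies in $\mathcal K$. Take
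$z=\gamma^{1/5}$ and $y=\gamma^{1/2}$. Then $y<c/\beta\le y_*$ and
$\beta\La^2z^{-2}=o(a)$. Also $P(\La)\le C\beta\La^2$ by \eqref{bern} and
\eqref{rough}. Raising \eqref{decayR} to the power $\gamma$, we obtain
\[
P(y)\le C(z/y)^2P(z)\le C\gamma^{-3/5}P(\La)\le C\beta\La^2\gamma^{-3/5}.
\]
On the other hand, \eqref{lower}, \eqref{decayM}, \eqref{mono} and \eqref{MQ}
give
\[
P(y)\ge\frac{yM(y)}4\ge\frac{\La^2M(\La)}{4y}\ge\frac\beta{16}\gamma^{-1/2}.
\]
The two bounds are incompatible for large $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{profile}]
We claim that $\mathcal K$ is not closed. If it were, then by Lemmas~\ref{K}
and~\ref{ends} the sets
\[
F_-=(\mathcal Z\setminus\mathcal K)\cup\{\beta=\gamma^{-2/3}\},\qquad
F_+=\mathcal K\cup\{\beta=\gamma^{-1/5}\}
\]
would be disjoint compact subsets of $\mathcal R$. Put
\[
f_1=\dist(\cdot,F_-)-\dist(\cdot,F_+),\qquad
f_2=\dist(\cdot,\mathcal R\setminus\mathcal B)
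-\dist(\cdot,\mathcal R\setminus\mathcal A).
\]
By \eqref{sides} and Lemma~\ref{facts}(i), these functions have a common zero.
But $f_2$ vanishes only on $\mathcal Z\subset F_-\cup F_+$, where $f_1\ne0$.
This proves the claim.

Choose a parameter in $\overline{\mathcal K}\setminus\mathcal K$. It lies in
$\mathcal Z$. By continuous dependence and the lower semicontinuity of $y_*$,
its solution satisfies $R'\le0$, \eqref{decayM} and \eqref{decayR} on
$[\La,y_*)$. As the parameter is not in $\mathcal K$, we must have
$y_*=\infty$.

The stated bounds follow from \eqref{decayM}, \eqref{decayR},
$-3aR/y\le R'\le0$ on $[\La,\infty)$, and $V'=E/R-(2/y+R'/R)V$. By \eqref{int},
the functions $R(|\xi|)$ and $M(|\xi|)\xi/|\xi|$ are $C^1$ on $\R^3$. They
solve the elliptic system obtained by inserting \eqref{ansatz} in \eqref{rm}
away from $\xi=0$, and hence in the sense of distributions on $\R^3$. Elliptic
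regularity shows that they are smooth.
\end{proof}

\section{Linear estimates near the profile}

Fix $\gamma\ge\gamma_0$ and the profile of Proposition~\ref{profile}. Assume
that $0\in\Omega$ and $0<T\le1$. Constants may now depend on $\gamma$, $\Omega$
and the cutoffs chosen below, but not on $T$.

For $U=(\ell,v)$ with $\ell=\log\rho$, the system reads
$\mathcal HU=\mathcal F(U)$, where
\begin{align*}
\mathcal HU&=(\ell_t-\Delta\ell+\Div v,\ v_t-\Delta v),\\
\mathcal F(U)&=\bigl(|\nabla\ell|^2-v\cdot\nabla\ell,\
(2\nabla\ell-v)\cdot\nabla v-\gamma e^{(\gamma-1)\ell}\nabla\ell\bigr).
\end{align*}
The boundary conditions are $\partial_n\ell=0$, $v\cdot n=0$ and
$\curl v\times n=0$.

Let $U_*=(\ell_*,v_*)$ correspond to \eqref{ansatz}, and put
$d=(|x|^2+\tau)^{1/2}$. Proposition~\ref{profile} gives
\begin{equation}\label{Ustar}
|\ell_*+2a\log d|+d\,|\nabla\ell_*|+d\,|v_*|+d^2|\nabla v_*|\le C .
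\end{equation}
In particular $e^{(\gamma-1)\ell_*}\le Cd^{-2}$. So for $W=(\phi,\psi)$, the
linearization $\mathcal F'(U_*)W=(f_1,g_1)$ satisfies
\begin{equation}\label{lin}
|f_1|\le C\frac{|\nabla\phi|+|\psi|}d,\qquad
|g_1|\le C\Bigl(\frac{|\nabla\psi|}d+\frac{|\nabla\phi|+|\psi|}{d^2}
+\frac{|\phi|}{d^3}\Bigr).
\end{equation}

For $0<\eta<1/2$, $W=(\phi,\psi)$ and $G=(f,g)$, define
\begin{align*}
\|W\|_{\mathcal X}&=\sup\Bigl\{T^{-\eta}|\phi|
+\tau^{\frac12-\eta}\Bigl(\frac{|\phi|}d+|\nabla\phi|+|\psi|\Bigr)
+\tau^{1-\eta}|\nabla\psi|\Bigr\},\\
\|G\|_{\mathcal Y}&=\sup\bigl\{\tau^{1-\eta}|f|+\tau^{\frac32-\eta}|g|\bigr\}.
\end{align*}
The functions $W$, $\nabla W$ and $G$ are assumed continuous. The suprema are
over $\R^3\times[0,T)$ in the next lemma, and over
$\overline\Omega\times[0,T)$ afterwards. Linear equations are understood in the
sense of distributions.

\begin{lemma}\label{inner}
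There is $\eta\in(0,1/2)$, independent of $T$, with the following property. For
every $G\in\mathcal Y$ with bounded spatial support, the equation
$(\mathcal H-\mathcal F'(U_*))W=G$ has a solution in $\R^3\times[0,T)$,
depending linearly on $G$, with $\|W\|_{\mathcal X}\le C\|G\|_{\mathcal Y}$.
Its initial value is smooth and supported in $|x|\le C\sqrt T$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Introduce
\[
\xi=\frac x{\sqrt\tau},\qquad s=\log\frac T\tau,\qquad
\widetilde W=(\phi,\sqrt\tau\,\psi),\qquad \widetilde G=(\tau f,\tau^{3/2}g).
\]
In these variables the linearized operator is independent of $s$ and of $T$.
Let $C_0$ be the space of continuous functions on $\R^3$ that vanish at
infinity. Let $X$ be the Banach space of pairs $(\Phi,\Psi)$ with
$\nabla\Phi,\Psi,\nabla\Psi\in C_0$, normed by
\[
|\Phi(0)|+\sup\bigl(|\nabla\Phi|+|\Psi|+|\nabla\Psi|\bigr).
\]
Such $\Phi$ are $o(|\xi|)$ at infinity, so $C_c^\infty$ is dense in $X$.

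With $b=1-e^{-s}$ and the heat semigroup of $\R^3$, the flow of
$\mathcal HW=0$ is
\[
S_0(s)(\Phi,\Psi)(\xi)=\bigl(e^{b\Delta}(\Phi-b\Div\Psi),\
e^{-s/2}e^{b\Delta}\Psi\bigr)(e^{-s/2}\xi).
\]
This is a strongly continuous semigroup on $X$, and
$\|S_0(s)\|_{C_0\to X}\le Cs^{-1/2}$ for $0<s\le1$. If we subtract from the
first component its value at $\xi=0$, the remaining operator has norm at most
$Ce^{-s/2}$ on $X$. So $S_0(s)$ is a rank-one operator plus $O(e^{-s/2})$.

By \eqref{lin}, $\mathcal F'(U_*)$ becomes a bounded operator $K:X\to C_0$ with
\begin{equation}\label{Kdec}
|Kw(\xi)|\le C(1+|\xi|)^{-1}\|w\|_X .
\end{equation}
Picard iteration in
\[
S(s)w=S_0(s)w+\int_0^sS_0(s-s')KS(s')w\,ds'
\]
defines the linearized semigroup $S(s)$ on $X$. It also satisfies
$\|S(s)\|_{C_0\to X}\le Cs^{-1/2}$ for $0<s\le1$.

The operator $S(s)-S_0(s)$ is compact. Indeed, the part of the integral over
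$[s-\delta,s]$ has norm $O(\sqrt\delta)$. By \eqref{Kdec}, the remaining part
and its derivatives of order at most two are bounded by
$C_{\delta,s}(1+|\xi|)^{-1}\|w\|_X$, so the Arzel\`a--Ascoli theorem applies.

\medskip\noindent{\bf Step 2.} By Lemma~\ref{facts}(ii), the spectrum of
$S:=S(1)$ in $|\lambda|>e^{-1/2}$ consists of isolated eigenvalues of finite
multiplicity. Choose $\eta\in(0,1/2)$ so that the circle $|\lambda|=e^{-\eta}$
misses the spectrum. Let $\Pi$ be the Riesz projection for the part of the
spectrum outside this circle. It is real and has finite rank. For some
$\delta>0$ and all $j\ge0$,
\[
\|S^j(1-\Pi)\|\le Ce^{-(\eta+\delta)j},\qquad
\|S^{-j}\Pi\|\le Ce^{(\eta-\delta)j},
\]
where $S^{-1}$ is the inverse on $\Pi X$. By density, there is a
finite-dimensional space $X_c\subset C_c^\infty$ that $\Pi$ maps isomorphically
onto $\Pi X$.

Let $A=T^\eta\|G\|_{\mathcal Y}$, so that $|\widetilde G|\le Ae^{-\eta s}$. Put
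\[
h_j=\int_j^{j+1}S(j+1-s)\widetilde G(s)\,ds,\qquad
\|h_j\|_X\le CAe^{-\eta j}.
\]
Choose $\widetilde W(0)\in X_c$ with
$\Pi\widetilde W(0)=-\sum_{j\ge0}S^{-j-1}\Pi h_j$, and define $\widetilde W(s)$
by Duhamel's formula. For integers $i\ge0$,
\[
\widetilde W(i)=S^i(1-\Pi)\widetilde W(0)+\sum_{j<i}S^{i-j-1}(1-\Pi)h_j
-\sum_{j\ge i}S^{i-j-1}\Pi h_j .
\]
Hence $\|\widetilde W(s)\|_X\le CAe^{-\eta s}=C\tau^\eta\|G\|_{\mathcal Y}$,
first for integer $s$ and then for all $s\ge0$.

This controls every term of $\|W\|_{\mathcal X}$ except $T^{-\eta}|\phi|$. For
that term, the first equation and \eqref{lin} give
$|\phi_t-\Delta\phi|\le C\tau^{\eta-1}\|G\|_{\mathcal Y}$. Also
$|\phi(\cdot,0)|\le CA$, because $X_c$ is finite-dimensional. Duhamel's formula
for the heat equation gives $|\phi|\le CA$.
\end{proof}

Fix this $\eta$. Choose $\chi_1,\dots,\chi_4\in C_c^\infty(\Omega;[0,1])$ such
that $\chi_1=1$ near $0$ and $\chi_{j+1}=1$ near the support of $\chi_j$. The
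approximate solution
\[
U_a=(\ell_a,v_a):=\chi_4U_*
\]
vanishes near $\partial\Omega$ and satisfies \eqref{Ustar} in $\Omega$.

\begin{proposition}\label{inverse}
For small $T$ there is a linear map $\mathcal T:\mathcal Y\to\mathcal X$, with
norm at most $C$, such that $W=\mathcal TG$ solves
$(\mathcal H-\mathcal F'(U_a))W=G$ in $\Omega\times(0,T)$ and satisfies the
boundary conditions. The initial value of $W$ is smooth and supported in
$|x|\le C\sqrt T$.
\end{proposition}

\begin{proof}
Let $\|G\|_{\mathcal Y}\le1$. Let $W^i$ be given by Lemma~\ref{inner} with
source $\chi_2G$. Let $W^o=(\phi^o,\psi^o)$ solve $\mathcal HW^o=(1-\chi_2)G$
in $\Omega$, with the boundary conditions and zero initial value. Since
\[
\int_0^t(t-t')^{-1/2}(T-t')^{-p}dt'\le C\tau^{\frac12-p}\qquad(p>1/2),
\]
Lemma~\ref{heat}, applied first to $\psi^o$ and then to $\phi^o$, gives
\[
|\psi^o|+|\nabla\phi^o|\le C\tau^{\eta-\frac12},\qquad
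|\nabla\psi^o|\le C\tau^{\eta-1},\qquad |\phi^o|\le CT^\eta .
\]
Put $\mathcal T_0G=\chi_3W^i+(1-\chi_1)W^o$. As $d\ge c$ on the support of
$1-\chi_1$, we have $\|\mathcal T_0G\|_{\mathcal X}\le C$. Moreover
$(\mathcal H-\mathcal F'(U_a))\mathcal T_0G=G+\mathcal EG$, where
\[
\mathcal EG=[\mathcal H-\mathcal F'(U_*),\chi_3]W^i-[\mathcal H,\chi_1]W^o
-\mathcal F'(U_a)\bigl((1-\chi_1)W^o\bigr).
\]
These terms vanish in a fixed neighborhood of $x=0$, and outside it all their
coefficients are bounded. The first component of $\mathcal EG$ involves only
$\phi,\nabla\phi,\psi$ for $W^i$ and $W^o$, so it is $O(\tau^{\eta-1/2})$. The
second also involves $\nabla\psi$, and is $O(\tau^{\eta-1})$. Thus
$\|\mathcal EG\|_{\mathcal Y}\le C\sqrt T$. For small $T$ we may take
$\mathcal T=\mathcal T_0(1+\mathcal E)^{-1}$.
\end{proof}

\section{Upper and lower bounds for the density ($\kappa\ge0$)}

In this section $\kappa\ge0$, $\gamma\ge1$ is arbitrary, and $(\rho,u)$ is a
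maximal strong solution with $T^*<\infty$. Constants may depend on the data,
$\gamma$, $\Omega$, $T^*$ and the bounds assumed, but not on $t<T^*$.

The first estimate is \cite[Corollary 3.2]{LLZ}. We include a proof to show
that it holds for every $\gamma$.

\begin{lemma}\label{energy}
We have $\int_0^{T^*}\|\rho\|_\infty^2dt<\infty$.
\end{lemma}

\begin{proof}
Let $w=\nabla\log\rho$, and introduce the nonnegative symmetric form
\[
\mathcal D(f,g)=\int_\Omega\rho\nabla f:\nabla g\,dx
+\int_{\partial\Omega}\rho\,\kappa f\cdot g\,dS .
\]
Let $e(\rho)=\rho^\gamma/(\gamma-1)$ if $\gamma>1$, and $e(\rho)=\rho\log\rho$
if $\gamma=1$. The mass equation implies
$\rho(\partial_t+u\cdot\nabla)w_i=-\partial_j(\rho\,\partial_iu_j)$. Test this
with $w$, and test \eqref{veq} with $v$. Using \eqref{bid}, $u=v-w$ and
$w\cdot\nabla\rho^\gamma\ge0$, we get
\[
\frac d{dt}\int_\Omega\Bigl(\frac\rho2(|v|^2+|w|^2)+e(\rho)\Bigr)dx
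\le-\mathcal D(v,v)+\mathcal D(v-w,w)\le-\frac12\mathcal D(w,w).
\]
So $\sqrt\rho$ is bounded in $H^1$, and $\sqrt\rho\,\nabla w\in L^2L^2$. Since
\[
\int_\Omega\rho|w|^4dx=-\int_\Omega\rho\Div(|w|^2w)\,dx
\le C\int_\Omega\rho|w|^2|\nabla w|\,dx,
\]
we have $\int\rho|w|^4\le C\int\rho|\nabla w|^2$. Hence
$\nabla^2\sqrt\rho=\sqrt\rho\,(\frac12\nabla w+\frac14w\otimes w)$ lies in
$L^2L^2$. Agmon's inequality
$\|\sqrt\rho\|_\infty^4\le C\|\sqrt\rho\|_{H^1}^2\|\sqrt\rho\|_{H^2}^2$ finishes
the proof.
\end{proof}

Put $h=\rho^{\gamma-1}$. For $q\ge2$, test \eqref{veq} with $|v|^{q-2}v$. The
boundary term has a favorable sign by \eqref{bid}, so
\[
\frac1q\frac d{dt}\int_\Omega\rho|v|^q
+\int_\Omega\rho|v|^{q-2}\bigl(|\nabla v|^2+(q-2)|\nabla|v||^2\bigr)
\le\int_\Omega\rho h|v|^{q-2}\bigl(\sqrt3|\nabla v|+(q-2)|\nabla|v||\bigr).
\]
Young's inequality gives
\begin{equation}\label{moment}
\frac d{dt}\int_\Omega\rho|v|^qdx\le q^2\int_\Omega\rho h^2|v|^{q-2}dx .
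\end{equation}

\begin{proposition}\label{upper}
If $\int_0^{T^*}\|\rho\|_\infty^{\gamma-1}dt<\infty$, then $\rho$ is bounded on
$\Omega\times[0,T^*)$.
\end{proposition}

\begin{proof}
Let $r=2\gamma-1$, so that $\rho^r=\rho h^2$. By \eqref{rm},
\[
\frac d{dt}\int_\Omega\rho^r
=r(r-1)\int_\Omega\rho^{r-2}\nabla\rho\cdot(\rho v-\nabla\rho)
\le C\int_\Omega\rho h^2|v|^2 .
\]
Adding \eqref{moment} with $q=4$, we obtain
\[
\frac d{dt}\int_\Omega\rho(|v|^4+h^2)\le C\int_\Omega\rho h^2|v|^2
\le C\|h\|_\infty\int_\Omega\rho(|v|^4+h^2).
\]
By Gronwall's inequality $\int\rho|v|^4\le C$, so
$\|m\|_4\le C\|\rho\|_\infty^{3/4}$. Lemma~\ref{heat} now gives
\[
\|\rho(t)\|_\infty\le C+C\int_0^t(t-s)^{-7/8}\|\rho(s)\|_\infty^{3/4}ds,
\]
and Lemma~\ref{facts}(iii) applies.
\end{proof}

\begin{proposition}\label{vacuum}
If $\rho\le\bar\rho$ on $\Omega\times[0,T^*)$ for a constant $\bar\rho$, then
$\rho^{-1}$ and $m$ are bounded there.
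\end{proposition}

\begin{proof}
By \eqref{moment} and H\"older's inequality,
$\frac d{dt}(\int\rho|v|^q)^{2/q}\le Cq$ with $C$ independent of $q\ge2$. As
$v_0$ is bounded, $\int\rho|v|^{2j}\le(Cj)^j$ for all integers $j\ge1$. Summing
the exponential series, we find $\delta>0$ such that $g=\rho e^{\delta|v|^2}$
is bounded in $L^1$. Then $\log(1+g)$ is bounded in $L^4$.

Let $\zeta=\log(\bar\rho/\rho)\ge0$. From $\delta|v|^2\le\log(1+g)+\zeta+C$ we
get
\begin{equation}\label{v8}
\|v\|_8^2\le C(1+\|\zeta\|_\infty).
\end{equation}
The function $\zeta$ satisfies $\partial_n\zeta=0$ and
\[
\zeta_t-\Delta\zeta=-|\nabla\zeta|^2-v\cdot\nabla\zeta+\Div v
\le\frac14|v|^2+\Div v .
\]
By positivity of the Neumann semigroup, Lemma~\ref{heat} with $p=4$, and
\eqref{v8},
\[
\|\zeta(t)\|_\infty\le C+C\int_0^t(t-s)^{-7/8}\|\zeta(s)\|_\infty\,ds .
\]
Lemma~\ref{facts}(iii) bounds $\zeta$, and hence $\rho^{-1}$. By \eqref{v8},
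the flux $\rho v\otimes v+\rho^\gamma\mathbb I$ is then bounded in $L^4$. On
$\partial\Omega$ it maps $n$ to $\rho^\gamma n$. So Lemma~\ref{heat} and
\eqref{rm} bound $m$.
\end{proof}

\section{Proofs of Theorems~\ref{blowup} and~\ref{global}}

\begin{proof}[Proof of Theorem~\ref{blowup}]
We may assume that $x_0=0$. Fix $\chi\in C_c^\infty(B_1;[0,1])$ with $\chi=1$
on $B_{1/2}$. Take $\chi_4=\chi(\cdot/r)$, where $r<\min(\varepsilon,1/2)$ and
$\overline{B_r}\subset\Omega$. We choose $r$ small first, and then $T\le r^2$
small depending on $r$.

\medskip\noindent{\bf Step 1.} We seek a solution $U=U_a+W$. The error
$G_0=\mathcal F(U_a)-\mathcal HU_a$ equals
$\mathcal F(U_a)-\chi_4\mathcal F(U_*)-[\mathcal H,\chi_4]U_*$. It vanishes for
$|x|\le r/2$ and is bounded, by \eqref{Ustar}. So
$\|G_0\|_{\mathcal Y}\le CT^{1-\eta}$.

The remainder
$\mathcal N(W)=\mathcal F(U_a+W)-\mathcal F(U_a)-\mathcal F'(U_a)W$ has first
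component $|\nabla\phi|^2-\psi\cdot\nabla\phi$ and second component
\[
(2\nabla\phi-\psi)\cdot\nabla\psi-\gamma e^{\ell_a/a}
\Bigl[(e^{\phi/a}-1)\nabla\phi+\Bigl(e^{\phi/a}-1-\frac\phi a\Bigr)
\nabla\ell_a\Bigr].
\]
Let $W$ range over a ball of $\mathcal X$ whose radius is independent of $T$.
The quadratic terms in the two components are $O(\tau^{2\eta-1})$ and
$O(\tau^{2\eta-3/2})$. By \eqref{Ustar}, the pressure term is at most
\[
Cd^{-2}|\phi|\Bigl(|\nabla\phi|+\frac{|\phi|}d\Bigr)\le CT^\eta\tau^{\eta-3/2}.
\]
Differences are estimated in the same way, so on this ball
\[
\|\mathcal N(W)-\mathcal N(W')\|_{\mathcal Y}\le CT^\eta\|W-W'\|_{\mathcal X},
\qquad\mathcal N(0)=0 .
\]
For small $T$, the map $G\mapsto G_0+\mathcal N(\mathcal TG)$ is therefore a
contraction of the unit ball of $\mathcal Y$. Let $G$ be its fixed point and
$W=\mathcal TG$. By Proposition~\ref{inverse}, $U=U_a+W$ solves
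$\mathcal HU=\mathcal F(U)$ in $\Omega\times(0,T)$ with the boundary conditions.

\medskip\noindent{\bf Step 2.} Put $\rho=e^\ell$ and $u=v-\nabla\ell$. The
initial data are smooth and equal to $(1,0)$ outside a compact subset of $B_r$,
so they are admissible. Since $|\phi|\le CT^\eta$, \eqref{Ustar} shows that
$\rho^{\gamma-1}$ is comparable to $d^{-2}$. Also
\[
|u-(v_a-\nabla\ell_a)|\le CT^\eta\tau^{-1/2},\qquad
|v_a-\nabla\ell_a|\le C\tau^{-1/2}.
\]
For $|x|\le r/2$ we have $\sqrt\tau\,|v_a-\nabla\ell_a|=|J(y)|/(y^2R(y))$, and
$J(y)>0$ for small $y>0$ by \eqref{J}. So for small $T$, \eqref{rate} holds
with $T$ in place of $T^*$.

On $[0,T']$ with $T'<T$, the components of $W$ solve heat equations with
bounded sources and smooth compatible data. Hence
$W\in H^1(0,T';L^2)\cap L^2(0,T';H^2)$. Since $U$ and $\nabla U$ are bounded
there, $(\rho,m)$ belongs to the uniqueness class of Lemma~\ref{local}. It thus
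coincides with the maximal strong solution as long as both exist. The
continuation principle gives $T^*\ge T$, and $\rho(0,t)\to\infty$ as $t\to T$
gives $T^*=T\le\varepsilon$.

\medskip\noindent{\bf Step 3.} It remains to check \eqref{small}. By
\eqref{Ustar} for $U_*$, on $B_r$ we have
\[
e^{\ell_a}\le C_1d^{-2a},\qquad |\nabla\ell_a|+|v_a|\le C_1|\log r|\,d^{-1},
\]
where $C_1$ depends only on $\gamma$ and $\chi$. The correction $W(\cdot,0)$ is
supported in $|x|\le C\sqrt T$, so
$|\phi|+d(|\nabla\phi|+|\psi|)\le CT^\eta$ at $t=0$. For small $T$, the same
two bounds therefore hold for $U(\cdot,0)$ with $2C_1$ in place of $C_1$. Since
$a\gamma=1+a$, the integral in \eqref{small} is at most
\[
C_2|\log r|^2\int_{B_r}|x|^{-2-2a}dx\le C_3|\log r|^2r^{1-2a},
\]
with $C_2,C_3$ independent of $r$. As $\gamma>3$ means $2a<1$, this is below
$\varepsilon$ for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
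Suppose that $T^*<\infty$ and $\int_0^{T^*}\|\rho\|_\infty^{\gamma-1}dt<\infty$.
By Propositions~\ref{upper} and~\ref{vacuum}, $\rho$, $\rho^{-1}$ and $m$ are
bounded up to $T^*$. This contradicts Lemma~\ref{local} and proves (i).

If $\gamma\le3$ and $T^*<\infty$, then
$\|\rho\|_\infty^{\gamma-1}\le1+\|\rho\|_\infty^2$ is integrable on $(0,T^*)$
by Lemma~\ref{energy}. This contradicts (i) and proves (ii).
\end{proof}

\end{document}
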